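\documentclass[prb,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Do quantum Hall plateaus survive a strong gravitational field?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a quantum Hall plateau the Fermi level lies among localized states, so
no spectral gap protects the plateau against gravity. Hehl, Obukhov, and
Rosenow found that the linear Hall conductance of a clean sample is
unaffected to first order in $g/c^2$, and conjectured that localization and
delocalization are unaffected too. We prove this for independent electrons
in a bounded stationary field, without expanding in the field. At given
local Fermi energy the redshift factor drops out exactly, however large and
irregular it is. The spatial metric, the frame dragging, and the local Fermi
energy may range over any compact part of a plateau, provided they vary
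slowly. Localization then persists, and the Hall conductance equals its
flat-space value with probability one. Delocalization persists between
plateaus and at edges.
\end{abstract}

\maketitle

Suppose that a resistance standard is lowered so deep into a gravitational
well that clocks on its two sides run at very different rates. Does it still
show a Hall plateau, and does the plateau have the same height? Hehl,
Obukhov, and Rosenow\cite{HOR} posed this question for the weak field $g$ of
the Earth. For filled Landau levels without disorder they found no
correction of order $g/c^2$ to the linear Hall conductance. They left the
disordered case as a conjecture: gravity should preserve the pattern of
localized and delocalized states that produces the integer quantum Hall
effect (QHE), as well as the edge states.

Other studies treat Newtonian and inertial forces acting on Landau
levels,\cite{Fischer,Hammad} the scalar character of $h/e^2$,\cite{HL} and
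quantization on curved surfaces with a spectral gap.\cite{LT} The factor
$1+mg/eE$ of Ref.~\onlinecite{Hammad} arises when the current is divided by
the electrostatic part of the driving field alone. Our voltages are
electrochemical, as in a measurement.

A plateau of finite width, however, needs localized states at the Fermi
level, that is, a \emph{mobility gap}. For flat, statistically homogeneous
samples, Germinet, Klein, and Schenker\cite{GKS1,GKS2} proved quantization
in a mobility gap, its stability under uniform changes of field and
disorder, and delocalization between plateaus. Rojas-Molina\cite{RM}
extended the localization theory to non-ergodic potentials. Further
invariance theorems for the Hall integer\cite{Shapiro} assume that the
deformed system still has a mobility gap. For a gravitational field, which
changes the kinetic energy and breaks homogeneity everywhere, this is the
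point to be proved.

We first give a macroscopic argument that the redshift should play no role,
and confirm it by scattering theory. We then prove the conjecture in the
form of statements (A)--(C) below.

{\bf Electron gas in a stationary gravitational field.}
In coordinates attached to the crystal, the $(1+2)$-dimensional metric is
\begin{equation}
ds^2=-N^2c^2dt^2+\gamma_{ab}(dx^a+\beta^adt)(dx^b+\beta^bdt),
\end{equation}
with time-independent coefficients. The lapse $N$ is the redshift factor,
$\gamma_{ab}$ is the spatial metric, and $\beta^a$ describes frame dragging.
The lapse multiplies the local energy $h_{\rm loc}$, as in Luttinger's
coupling,\cite{Luttinger} and $\beta^a$ multiplies the kinetic momentum
$\pi_a=-i\hbar\partial_a+eA_a$. Measured from the electrochemical potential
$\mu$, the one-electron Hamiltonian is
\begin{equation}
H=N^{1/2}h_{\rm loc}N^{1/2}-\tfrac12\{\beta^a,\pi_a\}-e\Phi-\mu .
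\label{Hphys}
\end{equation}
This ordering of $N$ is exact for the Dirac equation in a static
field.\cite{Obukhov} For a band electron of mass $m^*$ we have
$h_{\rm loc}=mc^2+\pi_a\gamma^{ab}\pi_b/2m^*+V_\omega$, with impurity
potential $V_\omega$, plus spin and geometric terms of lower order. Thus
\begin{gather}
H=N^{1/2}KN^{1/2},\label{H}\\
K=\pi_aG^{ab}\pi_b+\tfrac12\{v^a,\pi_a\}+U+V_\omega .\label{K}
\end{gather}
Here $G^{ab}=\gamma^{ab}/2m^*$, and $v^a$ is $-\beta^a/N$ plus spin-orbit
terms. Apart from spin and geometric terms, $-U$ is the local Fermi energy
\begin{equation}
E_F(x)=(\mu+e\Phi)/N-mc^2 .
\end{equation}
We call $\lambda=(G,v,U,B)$, with $B=\partial_1A_2-\partial_2A_1$, the
\emph{local data}.

If the weight of the electrons is balanced by the Schiff--Barnhill electric
field,\cite{SB} then $E_F$ is constant. For flat $\gamma$ and $\beta=0$, the
operator $K$ is then just the Hamiltonian without gravity. Incomplete
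screening, lattice strain, and other orderings of a smooth $N$ make
$\lambda$ depend on $x$, and we allow for this. The post-Newtonian
Hamiltonian of Ref.~\onlinecite{HOR}, with disorder added, is also of the
form (\ref{H}). One takes $N=1$, $G^{ab}=(1-\varphi/c^2)\delta^{ab}/2m$, and
$U=-m\varphi-e\Phi-\mu$, and puts its spin-orbit term into $v^a$.

{\bf Conductance in 1 + 2 dimensions.}
Let the field be static, and refer the current density $j^a$ and the driving
field $E_a$ to the time $t$. A local observer divides both by $N$. Ohm's law
therefore reads
\begin{equation}
j^a=\left(\sigma_L\sqrt{\gamma}\,\gamma^{ab}
+\sigma_H\,\epsilon^{ab}\right)E_b ,
\end{equation}
and $N$ is absent even from the dissipative term. This suggests that, at
given local data, the entire Hall staircase is independent of $N$.

For a finite device this is exact. Let the device be attached to uniform
leads. A function $\Psi$ solves $H\Psi=0$ if and only if $\psi=N^{1/2}\Psi$
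solves $K\psi=0$. If a smooth step function $\Lambda$ marks a cross section
of a lead, the flux through it is
\begin{equation}
\langle\Psi,i[H,\Lambda]\Psi\rangle/\hbar
=\langle\psi,i[K,\Lambda]\psi\rangle/\hbar .
\end{equation}
The solutions and this flux form determine the channels, their direction and
normalization, and hence the scattering matrix at the Fermi level. So the
zero-temperature Landauer--B\"uttiker conductances\cite{Buettiker} depend on
$K$ only. This holds for each impurity configuration and each shape of the
edges, on or off a plateau.

The argument concerns a single energy and a fixed $K$. It does not control
the spreading of wave packets, the bulk Kubo conductance, or changes of
$\lambda$. We turn to these now.

{\bf Microscopic analysis of the disordered sample.}
We put $\hbar=1$ and consider the infinite plane. The matrix $G$ is real,
symmetric, and uniformly positive, and $v^a$ and $U$ are Hermitian spin
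matrices. All local data are bounded, and $G$, $v$, $B$ have bounded
gradients. The lapse is \emph{any} measurable function with
$0<N_-\le N\le N_+<\infty$. The disorder is
\begin{equation}
V_\omega(x)=\sum_{j\in\mathbb{Z}^2}\omega_j\,u(x-j).
\end{equation}
The bump $u\ge0$ is bounded and compactly supported, and $\sum_ju(x-j)$ has
a positive lower bound. The $\omega_j$ are independent and have a common
bounded density of compact support. The disorder need not be weak. Its
average is written $\av$.

Let $\chi_x$ project on the unit cell centered at $x\in\mathbb{Z}^2$. We
call $H$ \emph{localized} if, for some smooth compactly supported $f_0$
equal to one near zero,
\begin{equation}
\sup_t\av\|\chi_xe^{-itH}f_0(H)\chi_y\|\le C_q(1+|x-y|)^{-q}
\label{loc}
\end{equation}
for all $q,x,y$. This is dynamical localization at the Fermi level. Let
$P_\Sigma$ be the spectral projection of $H$ on a set $\Sigma$, and let
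$P=P_{(-\infty,0)}$. The Hall conductance $\sigma_H=\nu e^2/h$ is defined by
the Kubo formula\cite{ASS,GKS1}
\begin{equation}
\nu=-2\pi i\,\Tr\,P\big[[P,X],[P,Y]\big].
\label{kubo}
\end{equation}
Here $X$ and $Y$ project on the half-planes $x_1>a_1$ and $x_2>a_2$, where
$a$ is a corner of a cell. Our results are the following.

\smallskip
(A) Redshift. {\it Fix $K$. If $H$ is localized for one lapse, it is
localized for every lapse. In that case there are an interval $I$ around
zero and constants $C,\kappa>0$ such that
\begin{equation}
\av\sup_{|f|\le1}\|\chi_xf(H)P_I\chi_y\|\le Ce^{-\kappa|x-y|^{1/6}} .
\label{strong}
\end{equation}
With probability one, $\nu$ equals a non-random integer, and this integer
does not depend on $N$.}

\smallskip
(B) Plateaus. {\it The constant data $\lambda$ for which $K$ is localized
form an open set. On each connected component, called a plateau, $\nu$ is
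constant. For every compact subset ${\cal F}$ of a plateau there is a
$\delta>0$ with the following property. If $\lambda(x)\in{\cal F}$ and
$|\nabla\lambda(x)|\le\delta$ for all $x$, then, for every lapse, $H$ is
localized and has the $\nu$ of that plateau.}

\smallskip
(C) Delocalization. {\it If $H-E$ is localized at two energies $E$ with
different $\nu$, it fails to be localized at some energy between them. If
$H$ coincides on arbitrarily large squares with each of two localized
systems that have different $\nu$, then $H$ is not localized.}

\smallskip
The threshold $\delta$ is determined by the homogeneous systems and is
independent of $N$. Any localization theorem in flat space can serve as
input. For example, take spinless electrons, any fixed disorder strength,
and an amplitude density proportional to $(1-|\omega|)^p$ on $[-1,1]$. For
large $p$, any prescribed closed interval between two neighboring Landau
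levels is localized, even when the disorder has closed all spectral gaps
(Ref.~\onlinecite{GKS2}, Theorem 2.5).

The map $\psi=N^{1/2}\Psi$ turns $H$ into $NK$ on $L^2(d^2x/N)$, and we use
this representation from now on. Norms $\|\cdot\|$ are those of the ordinary
$L^2$ space, which are equivalent to the weighted ones. A subscript
restricts the norm to a region, and $Q_L(x)$ is the square of side $L$
centered at $x$. Constants $C$ are uniform in position and in $\omega$. They
depend on $N_\pm$ only in estimates that involve $H$. We need three tools.

First, on any unit square there is a gauge in which $A$ and $\nabla A$ are
uniformly bounded. Interior elliptic regularity\cite{GT} then gives
\begin{equation}
\|\pi\psi\|_S+\|\pi\pi\psi\|_S\le C(\|K\psi\|_{S^+}+\|\psi\|_{S^+})
\label{ell}
\end{equation}
for $\psi$ locally in the Sobolev space $W^{2,2}$. Here $S^+$ is the set of
points within distance one of $S$. The operator $H$ is self-adjoint on the
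functions with $\psi,\pi\psi,\pi\pi\psi\in L^2$, and $H+E_0\ge1$ for some
constant $E_0$.

Second, let $R=(H+E_0)^{-1}$ and let $f$ be smooth on $[0,1]$. Then
\begin{equation}
\|\chi_xf(R)\chi_y\|\le C_q(1+|x-y|)^{-q} .
\label{smooth}
\end{equation}
Indeed, conjugation with $e^{i\tau x_a}$ shifts $\pi_a$ by $\tau$, so by
(\ref{ell}) all multiple commutators of $R$ with $x_a$ are bounded. Those of
$e^{itR}$ grow polynomially in $t$. A Fourier integral then bounds those of
$f(R)$, which gives (\ref{smooth}).

Third, for every Borel set $\Sigma\subset[-1,1]$,
\begin{equation}
\av_x\|\chi_xP_\Sigma\|^2\le C|\Sigma|^{1/2},
\label{wegner}
\end{equation}
where $\av_x$ averages only over amplitudes whose bumps meet the cell $x$.
To see this we use spectral averaging.\cite{CH} It states that if $w$ is
bounded, $w\ge w_0\chi$ for a projection $\chi$ and some $w_0>0$, and $s$
has a bounded density, then the spectral projections of $H_0+sw$ obey
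$\av\|P_\Sigma\chi\phi\|^2\le C|\Sigma|\,\|\phi\|^2$, uniformly in the
self-adjoint operator $H_0$. The cell splits into finitely many pieces, on
each of which one bump has a positive lower bound. Hence
$\av_x\|P_\Sigma\phi\|^2\le C|\Sigma|\,\|\phi\|^2$ for each fixed $\phi$
supported in the cell. In the local gauge, let $\Pi$ average over $n^2$ equal
subsquares of the cell. Its rank is at most $Cn^2$, so
$\av_x\|\Pi P_\Sigma\|^2\le Cn^2|\Sigma|$. The Poincar\'e inequality and
(\ref{ell}) give $\|(\chi_x-\Pi)P_\Sigma\|\le C/n$. The choice
$n=\lceil|\Sigma|^{-1/4}\rceil$ yields (\ref{wegner}).

{\bf A test for localization that does not contain the lapse.}
Call $Q_L(x)$ \emph{$(\theta,M)$-opaque} if
\begin{equation}
\|\psi\|_{Q_L(x)}\le\theta\|\psi\|_{Q_{3L}(x)}+M\|K\psi\|_{Q_{3L}(x)}
\label{opaque}
\end{equation}
for all $\psi$ locally in $W^{2,2}$. This property is gauge invariant,
involves no boundary condition, and depends only on $K$ inside $Q_{3L}(x)$.
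We say that $K$ \emph{passes the test at scale $L$} if, for some $M\ge1$ and
all $x\in\mathbb{R}^2$,
\begin{equation}
{\rm Prob}\{Q_L(x)\text{ is not }(\tfrac12L^{-100},M)\text{-opaque}\}
\le L^{-5}.
\label{test}
\end{equation}
The exponents are chosen for convenience. We show in four steps that the
test characterizes localization and is stable. The strategy is that of
multiscale analysis\cite{FS} and of its converse due to Germinet and
Klein.\cite{GK} The passage from one energy to an interval follows an idea
of Ref.~\onlinecite{ETV}.

{\it Step 1. If $H$ is localized, then for all large $L$ and each $x$, with
probability at least $1-L^{-5}$,
\begin{equation}
\|\psi\|_{Q_L(x)}\le L^{-101}\|\psi\|_{Q_{2L}(x)}
+L^{901}\|K\psi\|_{Q_{2L}(x)}
\label{margin}
\end{equation}
for all $\psi$. In particular, $K$ passes the test.}

Take a cutoff $\zeta$ with bounded first and second derivatives, equal to
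one on $Q_{3L/2}$ and supported in $Q_{2L-2}$. With $\eta=L^{-900}$ and
${\cal G}=(H-i\eta)^{-1}$ we have
\begin{equation}
\zeta\psi={\cal G}\big(N\zeta K\psi+N[K,\zeta]\psi-i\eta\zeta\psi\big).
\end{equation}
Let $\chi_{\rm in}$ and $\chi_{\rm out}$ project on $Q_L$ and on
$Q_{2L}\setminus Q_{3L/2}$. By (\ref{ell}),
\begin{gather}
\|\psi\|_{Q_L}\le Z\|\psi\|_{Q_{2L}}+(Z+C/\eta)\|K\psi\|_{Q_{2L}},\\
Z=C\|\chi_{\rm in}{\cal G}\chi_{\rm out}\|+\eta\|\chi_{\rm in}{\cal G}\| .
\nonumber
\end{gather}
In the first term of $Z$ we write
\[
{\cal G}=i\int_0^\infty\!dt\,e^{-\eta t-itH}f_0(H)+{\cal G}\,(1-f_0(H)).
\]
The last operator is a smooth function of $R$, uniformly in $\eta$, so
(\ref{loc}) and (\ref{smooth}) apply to the two parts. In the second term of
$Z$ we split the spectrum at $|E|=\eta^{1/2}$ and sum (\ref{wegner}) over
the cells. The result is
\begin{equation}
\av Z\le C_q\eta^{-1}L^{4-q}+CL\eta^{1/8}+C\eta^{1/2}.
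\end{equation}
For large $q$ this is at most $CL^{-111}$. Hence $Z\le L^{-101}$ except with
probability $CL^{-10}$, and (\ref{margin}) follows.

{\it Step 2. There is a scale $L_*$, depending only on the disorder and the
bounds on the local data, with the following property. Let $L_0\ge L_*$,
$L_k=9^kL_0$, $\theta_0=L_0^{-100}$, and $\theta_{k+1}=\theta_k^{3/2}$. If
\begin{equation}
{\rm Prob}\{Q_{L_k}(x)\text{ not }
(\theta_k,M\theta_k^{-1/2})\text{-opaque}\}\le\theta_k^{1/20}
\label{msa}
\end{equation}
holds for all $x$ when $k=0$, it holds for all $x$ and $k$.}

Assume (\ref{msa}) for some $k$, and write $\ell=L_k$, $\theta=\theta_k$,
$M_k=M\theta^{-1/2}$. For $L_0\ge81$ we have $\theta\le\ell^{-100}$. Divide
$Q=Q_{27\ell}(x)$ into tiles of side $\ell$. They form concentric shells
$s=0,\dots,13$, and $Q_{9\ell}(x)$ consists of the shells $s\le4$.

Call $s$ \emph{clear} if all tiles in the shells $s-1,s,s+1$ are
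$(\theta,M_k)$-opaque. This event depends only on the shells
$s-2,\dots,s+2$. For large $\ell$ the events for $s=5$ and $s=11$ are
therefore independent. Each involves at most 264 tiles, so one of the two is
clear except with probability $264^2\theta^{1/10}$.

We also require that
\begin{equation}
\|\phi\|\le\theta^{-1/5}\|K\phi\|\quad\text{for all $\phi$ supported in $Q$.}
\label{nonres}
\end{equation}
A normalized $\phi$ violating this has at least $3/4$ of its spectral weight
for $K$ in $\Sigma=[-2\theta^{1/5},2\theta^{1/5}]$. Then
$\sum_y\|\chi_yP_\Sigma(K)\|^2\ge3/4$, where $y$ runs over the cells meeting
$Q$. By (\ref{wegner}) with $N=1$, this has probability at most
$C\ell^2\theta^{1/10}$.

Now suppose that (\ref{nonres}) holds and that $s\in\{5,11\}$ is clear. Put
$\alpha=\|\psi\|_Q$ and $F=\|K\psi\|_Q$. On each tile of the three shells,
$\psi$ has norm at most $\theta\alpha+M_kF$. Apply (\ref{opaque}) once more
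to a tile of shell $s$, using this bound on the nine tiles of the tripled
square. Summing over the shell gives
\begin{equation}
\|\psi\|_{\text{shell }s}\le C(\theta^2\alpha+M_kF).
\end{equation}
Let $\zeta$ fall from one to zero within shell $s$, at distance at least one
from its boundary. Then (\ref{nonres}) for $\phi=\zeta\psi$, together with
(\ref{ell}), gives
\begin{align}
\|\psi\|_{Q_{9\ell}(x)}&\le C\theta^{-1/5}(\theta^2\alpha+M_kF)\nonumber\\
&\le\theta^{3/2}\alpha+M\theta^{-3/4}F
\end{align}
for large $\ell$. This is the required opacity at the next scale. It fails
with probability at most $C\ell^2\theta^{1/10}$. Since
$C\ell^2\theta^{1/40}\le C\ell^{-1/2}\le1$, this is at most
$\theta^{3/40}=\theta_{k+1}^{1/20}$, which completes the induction.

We choose $L_*$ so that it also serves when a potential of modulus at most
one is added to $U$.

{\it Step 3. If $K$ passes the test at one scale $L_0\ge L_*$, then
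(\ref{strong}) holds for every lapse.}

Let $I=[-\varepsilon,\varepsilon]$ with
$\varepsilon=\min\{1,N_-L_0^{-100}/2M\}$. For $E\in I$ we have
$M|E/N|\le\frac12L_0^{-100}$. Thus $K-E/N$ satisfies (\ref{msa}) for $k=0$,
and so for all $k$.

For distant cells $x,y$, take the largest $k$ such that no bump meets both
the cell $x$ and $Q_{3L_k}(y)$. Write $\theta=\theta_k$. Divide $I$ into at
most $C\theta^{-3/2}$ intervals $J$ of length at most $\theta^{3/2}$, with
midpoints $E_J$. Call $J$ good if $Q_{L_k}(y)$ is
$(\theta,M\theta^{-1/2})$-opaque for $K-E_J/N$, and let $\Sigma$ be the
union of the other intervals. Then $\av|\Sigma|\le2\theta^{1/20}$. Moreover,
$\Sigma$ is independent of the amplitudes averaged in $\av_x$. So
(\ref{wegner}) gives
\begin{equation}
\av\|\chi_xP_\Sigma\|^2\le C\theta^{1/40}.
\end{equation}

For $\psi$ in the range of $P_J$, the vector
$(K-E_J/N)\psi=N^{-1}(H-E_J)\psi$ has norm at most
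$C\theta^{3/2}\|\psi\|$. If $J$ is good, opacity yields
$\|\chi_yP_J\|\le C\theta$. The $P_J$ are mutually orthogonal in the
weighted space, so $\|P_{I\setminus\Sigma}\chi_y\|^2\le C\theta^{1/2}$. For
every $|f|\le1$,
\begin{equation}
\|\chi_xf(H)P_I\chi_y\|\le
C\|\chi_xP_\Sigma\|+C\|P_{I\setminus\Sigma}\chi_y\| .
\end{equation}
The right side has average at most $C\theta_k^{1/80}$. Since $9^{1/6}<3/2$,
we have $\theta_k\le\exp[-(L_k/L_0)^{1/6}]$, and $L_k$ is comparable to
$|x-y|$. This proves (\ref{strong}), and with it (\ref{loc}). The constants
depend only on $L_0$, $M$, $N_\pm$, the disorder, and the bounds on the
local data.

{\it Step 4. Let $K$ satisfy (\ref{margin}) at $x$, with $L$ large. Suppose
that on $Q_{3L}(x)$ the local data of $K'$, and the gradients of its
$G,v,B$, differ from those of $K$ by at most $L^{-1004}$. Then $Q_L(x)$ is
$(\frac12L^{-100},2L^{901})$-opaque for $K'$.}

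Choose the radial gauge about $x$ for the difference of the magnetic fields.
Then $A'-A$ and its gradient are at most $CL^{-1003}$ on $Q_{3L}(x)$. By
(\ref{ell}) for $K'$,
\[
\|(K-K')\psi\|_{Q_{2L}}\le CL^{-1003}
(\|K'\psi\|_{Q_{3L}}+\|\psi\|_{Q_{3L}}).
\]
Inserting this into (\ref{margin}) proves the claim.

{\bf Locality of the Hall conductance.}
Let $H$ be localized. By Steps 1 and 3 it satisfies (\ref{strong}). The
projection $P$ is the sum of a smooth function of $R$ and a bounded function
of $H$ supported in $I$. Hence $\av\|\chi_xP\chi_y\|$ decays faster than any
power. By (\ref{ell}) and the Sobolev inequality, functions in the range of
$P$ obey $\sup|\psi|\le C\|\psi\|$. So $\chi_xP$ has uniformly bounded
Hilbert--Schmidt norm $\|\cdot\|_2$, and $\chi_xP\chi_y$ has uniformly
bounded trace norm $\|\cdot\|_1$. From $\|T\|_2^2\le\|T\|\,\|T\|_1$ we get
\begin{equation}
\av\|\chi_xP\chi_y\|_2^2\le C_q(1+|x-y|)^{-q}.
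\label{HS}
\end{equation}

Inserting sums over cells into (\ref{kubo}) gives
\begin{gather}
\nu=-2\pi i\sum_{x,y,z}w_{xyz}\,\Tr(\chi_zP\chi_xP\chi_yP\chi_z),
\label{series}\\
w_{xyz}=(X_y-X_x)(Y_z-Y_y)-(Y_y-Y_x)(X_z-X_y),\nonumber
\end{gather}
where $X_x,Y_x\in\{0,1\}$ are the values on the cell $x$. Each trace is at
most $C\|\chi_xP\chi_y\|_2\|\chi_yP\chi_z\|_2$. Both products in $w_{xyz}$
vanish unless $|x-y|+|y-z|\ge|y-a|$. By (\ref{HS}), the series therefore
converges absolutely in the mean, uniformly in $a$. The same bound shows
that $[P,X][P,Y]$ is almost surely of trace class.

{\it Integrality.} Put $P_X=PXP$ and $P_Y=PYP$. We use the following result
(Ref.~\onlinecite{LT}, Proposition 2.1, based on an observation of
Kitaev\cite{Kitaev}). For bounded self-adjoint $P,X,Y$, if $[P_X,P_Y]$ and
$(P_X-P_X^2)(P_Y-P_Y^2)$ are of trace class, then $2\pi i\,\Tr[P_X,P_Y]$ is
an integer. Here these two operators equal $P[[P,X],[P,Y]]$ and
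$P[P,X]^2[P,Y]^2$, which are of trace class. So $\nu$ is an integer.

{\it Independence of $a$.} As in flat space,\cite{ASS,GKS1} moving $a_1$ by
one unit changes $X$ by the projection on a column of cells. If the column
is cut down to a finite piece $S$, then $PSP$ is of trace class and
$\Tr[PSP,P_Y]=0$. By (\ref{HS}) and dominated convergence in (\ref{series}),
the whole column contributes zero as well. The same holds for $a_2$.

{\it Comparison. Let $H$ and $H'$ be localized and defined on a common
probability space. If their $\lambda$, $N$, and $V_\omega$ coincide on
arbitrarily large non-random squares, then $\nu=\nu'$ almost surely.} For
spectral gaps, such a principle was used by Drouot and Zhu.\cite{DZ}

Let $Q_\ell(a)$ be one of these squares. Choose gauges that agree on it, and
evaluate both series (\ref{series}) at this $a$. Keep only cells within a
distance $r$ of $a$. The mean error tends to zero as $r\to\infty$, uniformly
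in $a$ and $\ell$. The remaining terms are finite in number and their
factors have bounded Hilbert--Schmidt norms. It thus suffices to show, at
fixed $r$, that $\av\|\chi_x(P-P')\chi_y\|\to0$ as $\ell\to\infty$.

Let $f$ decrease continuously from one to zero on $[-s,s]$ and be constant
on either side. By (\ref{wegner}), $\av\|\chi_x(P-f(H))\|\le Cs^{1/4}$, and
likewise for $H'$. Next take $\zeta$ supported inside $Q_\ell(a)$ and equal
to one on $Q_{\ell/2}(a)$, with first and second derivatives of order
$1/\ell$. Then
\begin{equation}
R\zeta-\zeta R'=-R\,[H',\zeta]\,R'
\end{equation}
has norm at most $C/\ell$, by (\ref{ell}). Approximating $f$ uniformly by
polynomials in $(E+E_0)^{-1}$, we find that
$\|f(H)\zeta-\zeta f(H')\|\to0$, uniformly in $a$ and $\omega$. Hence
$\|\chi_x(f(H)-f(H'))\chi_y\|\to0$. We let first $\ell\to\infty$, then
$s\to0$, and then $r\to\infty$. Since $\nu$ and $\nu'$ do not depend on $a$,
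this gives $\av|\nu-\nu'|=0$.

{\it Absence of fluctuations.} Take two independent configurations $\omega$
and $\omega'$. Let $\omega''$ equal $\omega$ on the left half-plane and
$\omega'$ on the right. All three have the same distribution. By comparison,
$\nu(\omega)=\nu(\omega'')=\nu(\omega')$ almost surely. A random variable
that equals an independent copy of itself is constant. No translation
invariance of $\lambda$ or $N$ has been used.

{\bf Plateaus, transitions, and edges.}
We can now prove (A). If $H$ is localized for one lapse, $K$ passes the test
by Step 1. Step 3 gives (\ref{strong}) for every lapse. In particular, it
does so for the lapse equal to $N$ on the left half-plane and to $1$ on the
right. Comparing this system with each of the other two shows that $N$ and
$1$ give the same $\nu$.

For (B), let $\lambda_0$ be localized constant data. By Steps 1 and 4, all
constant data near $\lambda_0$ pass the test with the same $L\ge L_*$ and
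$M$. So the localized set is open, and (\ref{strong}) holds near $\lambda_0$
with common constants and a common $I$. Finitely many such neighborhoods
cover ${\cal F}$. A second use of Step 1 therefore gives (\ref{margin}) at
one large scale $L\ge L_*$ for all constant data in ${\cal F}$. Put
$\delta=L^{-1005}/3$. For a field $\lambda$ as in (B), apply Step 4 at each
$x$, taking the constant data $\lambda(x)$ as reference. The inhomogeneous
operator passes the test, and is localized for every lapse.

To find its $\nu$, consider the auxiliary field
\begin{equation}
\lambda'(x)=\lambda\big(\min\{x_1,0\},\min\{x_2,0\}\big).
\end{equation}
It satisfies the same hypotheses, so it is localized. It equals $\lambda(x)$
on one quadrant and the constant $\lambda(0)$ on the opposite quadrant. By
comparison, $\nu$ is that of the homogeneous system $\lambda(0)$. Finally,
any two points of a plateau are joined by a smooth path inside it. Traverse
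this path slowly as a function of $x_1$. The resulting system is localized
by what was just shown, and it agrees with the two end points on two
half-planes. So $\nu$ is constant on the plateau, and (B) is proved.

For (C), let $H$ be localized. By Steps 1, 4, and 3 it remains so when $E/N$
is subtracted from $K$ for small $E$, either everywhere or on a half-plane
only. By comparison, $H-E$ has the same $\nu$ as $H$. Thus $\nu$ is constant
on every interval of localized energies, which is the first assertion. The
second follows directly from the comparison principle.

The second assertion of (C) has two consequences. First, take a localized
sample with $\nu\ne0$ and add a wall to $U$ on a half-plane, with any bounded
profile in a transition strip. If the wall is high enough, the system behind
it agrees with one that has $K\ge1$ and $\nu=0$. The bounded sample is
therefore not localized, whatever the lapse. Step 3 still applies at every
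scale for which $Q_{3L_k}(y)$ avoids the wall. For $y$ at depth $D$ inside
the sample, it gives (\ref{strong}) with $|x-y|$ replaced by
$\min\{|x-y|,D\}$. In this sense the delocalized states are edge states.

Second, the restriction to a single plateau in (B) cannot be dropped.
Suppose that an unscreened Newtonian potential carries $E_F(x)$ from one
plateau on the left to a plateau with another $\nu$ on the right. Then the
sample is not localized, however small the slope is. The conjecture of
Ref.~\onlinecite{HOR} needs this qualification.

In summary, at given local data the gravitational redshift changes neither
the conductances of a finite device, nor the set of localized Fermi
energies, nor the Hall integer. Spatial curvature, frame dragging, and
unscreened potentials leave localization and $\sigma_H=\nu e^2/h$ intact as
long as the local data vary slowly within a plateau. There is no correction
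at any order in the field and no nonperturbative remainder. These results
concern the linear response of independent electrons at zero temperature.
They do not cover the fractional QHE or time-dependent fields, and our value
of $\delta$ is not a realistic estimate of the largest admissible gradient.

\begin{thebibliography}{99}

\bibitem{HOR} F.~W. Hehl, Yu.~N. Obukhov, and B.~Rosenow, Phys. Rev. Lett.
{\bf 93}, 096804 (2004); cond-mat/0310281.

\bibitem{Fischer} U.~R. Fischer and N.~Schopohl, {\it Hall state
quantization in a rotating frame}, cond-mat/0004339.

\bibitem{Hammad} F.~Hammad, A.~Landry, and K.~Mathieu, arXiv:2005.10631;
A.~Landry, F.~Hammad, and R.~Saadati, arXiv:2403.07069.

\bibitem{HL} F.~W. Hehl and C.~L\"ammerzahl, arXiv:1810.03569.

\bibitem{LT} M.~Ludewig and G.~C. Thiang, {\it Quantization of conductance
and the coarse cohomology of partitions}, arXiv:2308.02819.

\bibitem{GKS1} F.~Germinet, A.~Klein, and J.~H. Schenker, Ann. Math.
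{\bf 166}, 215 (2007); math-ph/0412070.

\bibitem{GKS2} F.~Germinet, A.~Klein, and J.~H. Schenker, Rev. Math. Phys.
{\bf 21}, 1045 (2009); arXiv:0812.0392.

\bibitem{RM} C.~Rojas-Molina, Ann. Henri Poincar\'e {\bf 13}, 1575 (2012);
arXiv:1110.4652.

\bibitem{Shapiro} J.~Shapiro, arXiv:1811.07997; T.~Stoiber,
arXiv:2410.22214.

\bibitem{Luttinger} J.~M. Luttinger, Phys. Rev. {\bf 135}, A1505 (1964). For
its use in scattering theory see F.~G. Eich, A.~Principi, M.~Di~Ventra, and
G.~Vignale, Phys. Rev. B {\bf 90}, 115116 (2014).

\bibitem{Obukhov} Yu.~N. Obukhov, Phys. Rev. Lett. {\bf 86}, 192 (2001).

\bibitem{SB} L.~I. Schiff and M.~V. Barnhill, Phys. Rev. {\bf 151}, 1067
(1966).

\bibitem{Buettiker} M.~B\"uttiker, Phys. Rev. B {\bf 38}, 9375 (1988).

\bibitem{ASS} J.~E. Avron, R.~Seiler, and B.~Simon, Commun. Math. Phys.
{\bf 159}, 399 (1994); A.~Elgart, G.~M. Graf, and J.~H. Schenker,
{\it ibid.} {\bf 259}, 185 (2005).

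\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order} (Springer, Berlin, 1983),
Theorem 8.8.

\bibitem{CH} J.-M. Combes and P.~D. Hislop, J. Funct. Anal. {\bf 124}, 149
(1994), Sec.~4.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Commun. Math. Phys. {\bf 88}, 151
(1983); T.~Spencer, J. Stat. Phys. {\bf 51}, 1009 (1988).

\bibitem{GK} F.~Germinet and A.~Klein, Duke Math. J. {\bf 124}, 309 (2004).

\bibitem{ETV} A.~Elgart, M.~Tautenhahn, and I.~Veseli\'c, Ann. Henri
Poincar\'e {\bf 12}, 1571 (2011); V.~Chulaevsky, arXiv:1205.5763.

\bibitem{Kitaev} A.~Kitaev, Ann. Phys. (N.Y.) {\bf 321}, 2 (2006),
Appendix~C.

\bibitem{DZ} A.~Drouot and X.~Zhu, {\it Topological edge spectrum along
curved interfaces}, Int. Math. Res. Not. (2024).

\end{thebibliography}

\end{document}
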